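# A maximum-principle proof of the polar Prékopa–Leindler inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artstein-Avidan, Florentin and Segal proved that the integral of the geometric sup-convolution of two functions is at least the harmonic mean of their integrals. We give a one-page proof that treats Lebesgue measure and all log-concave measures at once. It uses the definition of log-concavity, the first-derivative test at a maximum, and the arithmetic–geometric mean inequality.

## 1. The theorem

A Borel measure $\mu$ on $\mathbb R^n$ is *log-concave* if
$$
\mu(C)\ge \mu(A)^{1-t}\mu(B)^t \tag{1}
$$
for all $0<t<1$ and all Borel sets with $(1-t)A+tB\subseteq C$. The same then holds for $\mu$-measurable sets, by shrinking $A,B$ and enlarging $C$ to Borel sets of equal measure. For Lebesgue measure, (1) is the Brunn–Minkowski inequality. We use the conventions $0\cdot\infty=0$, $1/0=\infty$ and $1/\infty=0$.

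**Theorem** (Artstein-Avidan, Florentin, Segal [1]). *Let $\mu$ be a log-concave measure on $\mathbb R^n$ and let $0<\lambda<1$. Let $f,g,h:\mathbb R^n\to[0,1]$ be measurable functions such that*
$$
h\big((1-t)x+ty\big)\ge\min\Big\{f(x)^{\frac{1-t}{1-\lambda}},\ g(y)^{\frac t\lambda}\Big\}
\qquad(x,y\in\mathbb R^n,\ 0<t<1). \tag{2}
$$
*Suppose that $f$ and $g$ are integrable, or that $\mu$ is $\sigma$-finite. Then*
$$
\int h\,d\mu\ \ge\ \left(\frac{1-\lambda}{\int f\,d\mu}+\frac{\lambda}{\int g\,d\mu}\right)^{-1}. \tag{3}
$$

In [1] the result is stated for the upper integral of the smallest, possibly non-measurable, function $h_\lambda$ satisfying (2). That upper integral is the infimum of $\int h\,d\mu$ over measurable $h$ with $h_\lambda\le h\le1$, so the two formulations are equivalent. The statement above therefore contains both Theorem 1.1 of [1] (Lebesgue measure) and Theorem 1.2 of [1] (log-concave measures) in full.

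### Previous work

The two cases have separate proofs in [1].

* **Lebesgue measure** [1, §§2–3]. The projective map $(x,z)\mapsto(x/z,1/z)$ is shown to turn the convolution into a Minkowski average of the images of epigraphs. The transformed measure on $\mathbb R^n\times(0,\infty)$ has the $(-\frac1{n+2})$-concave density $e^{-1/z}z^{-n-2}$. The inequality then comes from Borell's theorem [3] on measures with negative concavity exponent.
* **Log-concave measures** [1, §§2, 4–5]. The epigraphs are placed in three half-hyperplanes of $\mathbb R^{n+2}$, and a new weighted version of Busemann's theorem [4] is applied. That version is proved using Prékopa's theorem, differentiation of quantile functions, a change of variables and a chain of inequalities between means.

I know of no simpler proof in the literature. Melbourne [10] later used superlevel sets to show that the inequality sharpens under rearrangement.

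Our argument passes through the one-dimensional harmonic-mean inequality of Ball [2], which underlies Busemann's theorem. The usual routes to results of this type are a parametrization by quantiles, as in [4] and [1, §5], or a reduction to another inequality of Brunn–Minkowski type, as in [5]. Langharst [8] recently reproved the convexity of Ball's bodies using Prékopa's theorem. His argument concerns log-concave functions, and the functions that arise here need not be log-concave.

### What is new

The contribution is the proof. Step 1 reduces the theorem to one dimension directly from (1) and (2). Step 2 proves the required form of Ball's inequality in a few lines, by examining a single maximum point.

This removes the projective map, the extra dimensions, the theorems of Borell and Busemann, and the quantile functions with their regularity questions. No cited result is used. Even the classical fact that Lebesgue measure and measures with log-concave densities satisfy (1) follows by the same device, as the appendix shows.

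Passing to superlevel sets is standard. Maximizing a two-point defect is the idea of Korevaar's concavity maximum principle [7]; see also [6] for a PDE proof of the Borell–Brascamp–Lieb inequality. Here that idea is applied to three primitives, and only first derivatives appear.

## 2. The proof

We may assume that $h$ is integrable. We may also assume that $f$ and $g$ are integrable: in the $\sigma$-finite case, multiply them by indicators of sets of finite measure increasing to $\mathbb R^n$, which preserves (2), and use monotone convergence.

Write
$$
M(a,b)=\Big(\frac{1-\lambda}{a}+\frac\lambda b\Big)^{-1}.
$$
This function is continuous on $[0,\infty)^2$ and vanishes when $ab=0$. For $a,b>0$, put $c=M(a,b)$ and define the *weight* of $(a,b)$ to be $t=\lambda c/b\in(0,1)$. Then
$$
\frac{1-t}{1-\lambda}=\frac ca,\qquad \frac t\lambda=\frac cb,\qquad c=(1-t)a+tb, \tag{4}
$$
and
$$
\partial_1M(a,b)=\frac{(1-t)^2}{1-\lambda},\qquad \partial_2M(a,b)=\frac{t^2}{\lambda}. \tag{5}
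$$

**Step 1: level sets.** For $a>0$ let
$$
u(a)=e^{-a}\mu\{f>e^{-a}\},\qquad U(a)=\int_0^a u,\qquad U(0)=0.
$$
The function $u$ is bounded by $\int f\,d\mu$. It is left-continuous, because $\{f>e^{-a'}\}$ increases to $\{f>e^{-a}\}$ as $a'\uparrow a$. Hence $U$ is continuous and has left derivative $u(a)$ at every $a>0$. As $a\to\infty$,
$$
U(a)\uparrow\int_0^1\mu\{f>r\}\,dr=\int f\,d\mu .
$$
Define $v,V$ from $g$, and $w,W$ from $h$, in the same way.

Let $a,b>0$, with $c$ and $t$ as above. By (4), the two exponents in (2) are $c/a$ and $c/b$. Therefore
$$
(1-t)\{f>e^{-a}\}+t\{g>e^{-b}\}\subseteq\{h>e^{-c}\}.
$$
Apply (1) and multiply by $e^{-c}=(e^{-a})^{1-t}(e^{-b})^t$ to obtain
$$
w(c)\ge u(a)^{1-t}v(b)^t. \tag{6}
$$

**Step 2: a maximum point.** Fix $\varepsilon>0$. We claim that
$$
D(a,b):=M\big(U(a),V(b)\big)-W\big(M(a,b)\big)-\varepsilon(a+b)\le0\qquad(a,b\ge0).
$$
The function $D$ is continuous. Since $U$ and $V$ are bounded, it tends to $-\infty$ as $a+b\to\infty$. It therefore attains its maximum at some point $(a,b)$.

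Suppose this maximum is positive. Then $U(a),V(b)>0$, and so $a,b>0$. Let $c=M(a,b)$, let $t$ be the weight of $(a,b)$, and let $s$ be the weight of $(U(a),V(b))$.

Both left partial derivatives of $D$ exist at $(a,b)$, because $M$ is smooth and increasing in each variable on $(0,\infty)^2$. At a maximum they are nonnegative. By (5), this says
$$
\frac{(1-s)^2u(a)-(1-t)^2w(c)}{1-\lambda}\ge\varepsilon,
\qquad
\frac{s^2v(b)-t^2w(c)}{\lambda}\ge\varepsilon .
$$
In particular,
$$
w(c)<\Big(\frac{1-s}{1-t}\Big)^2u(a),\qquad w(c)<\Big(\frac st\Big)^2v(b).
$$
Raise these inequalities to the powers $1-t$ and $t$, and multiply them. The arithmetic–geometric mean inequality gives
$$
\Big(\frac{1-s}{1-t}\Big)^{1-t}\Big(\frac st\Big)^t\le(1-s)+s=1,
$$
so $w(c)<u(a)^{1-t}v(b)^t$. This contradicts (6) and proves the claim.

Letting $\varepsilon\to0$, we get
$$
M\big(U(a),V(b)\big)\le W\big(M(a,b)\big)\le\int h\,d\mu\qquad(a,b\ge0). \tag{7}
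$$
Letting $a,b\to\infty$ gives (3). $\qquad\blacksquare$

## 3. Remarks

**1.** Since $U(a)=\int(f-e^{-a})_+\,d\mu$, the first inequality in (7) is a version of the theorem for every pair of truncation levels $a,b\ge0$:
$$
\int\big(h-e^{-M(a,b)}\big)_+\,d\mu\ \ge\ M\left(\int(f-e^{-a})_+\,d\mu,\ \int(g-e^{-b})_+\,d\mu\right).
$$

**2.** The proof uses neither the dimension nor the linear structure of $\mathbb R^n$. It applies verbatim on any measure space $(X,\mu)$, with $(1-t)x+ty$ replaced in both (1) and (2) by an arbitrary family of maps $m_t:X\times X\to X$. In particular, it covers log-concave measures on infinite-dimensional spaces.

## Appendix. Log-concave densities satisfy (1)

The following is Prékopa's classical theorem [11]; the case $\rho=1$ is the Brunn–Minkowski inequality. We include a proof only to make the paper independent of all outside results of this type.

**Proposition.** *If $\rho:\mathbb R^n\to[0,\infty)$ is log-concave, then $d\mu=\rho\,dx$ satisfies (1).*

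*Proof.* Fix $t\in(0,1)$. We first prove the Prékopa–Leindler inequality [9, 11] for continuous, compactly supported $u,v,w\ge0$ on $\mathbb R^n$:
$$
w((1-t)x+ty)\ge u(x)^{1-t}v(y)^t\ \text{ for all }x,y
\quad\Longrightarrow\quad
\int w\ge\Big(\int u\Big)^{1-t}\Big(\int v\Big)^t. \tag{8}
$$

Let $n=1$. Translate the three functions together so that they vanish on $(-\infty,0]$, and let $U,V,W$ be their primitives vanishing at $0$. For $\varepsilon>0$, the function
$$
U(a)^{1-t}V(b)^t-W\big((1-t)a+tb\big)-\varepsilon(a+b)
$$
attains its maximum over $[0,\infty)^2$ at some $(a,b)$. If the maximum is positive, then $a,b,U(a),V(b)>0$. With $c=(1-t)a+tb$ and $q=V(b)/U(a)$, the vanishing of the two partial derivatives gives
$$
w(c)<q^{t}u(a),\qquad w(c)<q^{t-1}v(b).
$$
Thus $w(c)<u(a)^{1-t}v(b)^t$, a contradiction. So the function is nonpositive, and (8) follows on letting $\varepsilon\to0$ and then $a,b\to\infty$.

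For $n>1$, integrate out the last variable. The resulting functions on $\mathbb R^{n-1}$ are continuous and compactly supported, and they satisfy the hypothesis of (8) by the case $n=1$. Induction gives (8) in every dimension.

Now let $\Omega$ be the interior of the convex set $\{\rho>0\}$. Then $\rho$ is continuous on $\Omega$ and $\mu(\mathbb R^n\setminus\Omega)=0$. By inner regularity, it suffices to prove (1) for nonempty compact $A,B\subset\Omega$ and $C=(1-t)A+tB$, which is also a compact subset of $\Omega$. For large $j$, the three functions
$$
x\mapsto\rho(x)\big(1-j\operatorname{dist}(x,K)\big)_+,\qquad K=A,B,C,
$$
are continuous and compactly supported. They satisfy the hypothesis of (8), by the log-concavity of $\rho$, the arithmetic–geometric mean inequality, and
$$
\operatorname{dist}((1-t)x+ty,C)\le(1-t)\operatorname{dist}(x,A)+t\operatorname{dist}(y,B).
$$
Apply (8) and let $j\to\infty$. Dominated convergence gives (1). $\qquad\blacksquare$

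## References

1. S. Artstein-Avidan, D. I. Florentin, A. Segal, *Functional Brunn–Minkowski inequalities induced by polarity*, Adv. Math. 364 (2020); arXiv:1707.08732.
2. K. Ball, *Logarithmically concave functions and sections of convex sets in $\mathbb R^n$*, Studia Math. 88 (1988), 69–84.
3. C. Borell, *Convex set functions in $d$-space*, Period. Math. Hungar. 6 (1975), 111–136.
4. H. Busemann, *A theorem on convex bodies of the Brunn–Minkowski type*, Proc. Nat. Acad. Sci. U.S.A. 35 (1949), 27–31.
5. D. Cordero-Erausquin, M. Fradelizi, G. Paouris, P. Pivovarov, *Volume of the polar of random sets and shadow systems*, Math. Ann. 362 (2015); arXiv:1311.3690.
6. K. Ishige, Q. Liu, P. Salani, *A parabolic PDE-based approach to Borell–Brascamp–Lieb inequality*, arXiv:2405.16721.
7. N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.
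8. D. Langharst, *Convexity of radial mean bodies via an extension of Ball's bodies*, arXiv:2603.14134.
9. L. Leindler, *On a certain converse of Hölder's inequality II*, Acta Sci. Math. (Szeged) 33 (1972), 217–223.
10. J. Melbourne, *Rearrangement and Prékopa–Leindler type inequalities*, arXiv:1806.08837.
11. A. Prékopa, *Logarithmic concave measures with application to stochastic programming*, Acta Sci. Math. (Szeged) 32 (1971), 301–316.
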